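\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{An elementary proof of the Liouville theorem\\ for the archetypal equation with rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bogachev, Derfel and Molchanov proved that bounded uniformly continuous
solutions of the `archetypal' equation $y(x)=\EE\{y(\alpha(x-\beta))\}$
are constant whenever $\EE\{\ln|\alpha|\}\le0$ and $|\alpha|\not\equiv1$.
Their argument combines optional stopping with the fluctuation theory of
random walks. We prove the same theorem from the equation itself, without
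iterating it: the modulus of continuity of $y$ satisfies a one-line
inequality, and it is enough to expand a square and integrate. Nothing
beyond Fubini's theorem is needed. As complements, we deduce the Liouville
theorem for the pantograph equation, and give a short maximum-principle
proof that plain continuity suffices if $\ln|\alpha|$ and $\beta$ are
bounded.

\medskip\noindent
\emph{Keywords}: Functional equations with rescaling; Liouville theorem;
modulus of continuity; Frullani integral; pantograph equation

\medskip\noindent
\emph{2010 MSC}: Primary: 39B05; Secondary: 34K06, 60G50.
\end{abstract}

\section{Introduction}

\subsection{The archetypal equation}

Let $(\alpha,\beta)$ be a pair of real random variables with joint law
$\mu$. The subject of this note is the \emph{archetypal equation} (AE)
\begin{equation}\label{eq:AE}
y(x)=\EE\{y(\alpha(x-\beta))\}
=\iint_{\RR^2}y(a(x-b))\,\mu(\rd a,\rd b),\qquad x\in\RR,
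\end{equation}
for an unknown function $y\colon\RR\to\RR$. Constants always solve it, and
a \emph{Liouville theorem} says that a given class of bounded functions
contains no other solutions. The relevant parameter is
\[
K:=\EE\{\ln|\alpha|\}.
\]
When writing $K\le0$ we allow $K=-\infty$, with the convention
$\ln0=-\infty$; the positive part of $\ln|\alpha|$ is always assumed
integrable.

\subsection{Special cases; historical remarks}

For $\alpha\equiv1$, equation \eqref{eq:AE} is the convolution equation
of Choquet \& Deny \cite{CD}. A finitely supported $\mu$ gives
\begin{equation}\label{eq:finite}
y(x)=\sum_{i=1}^{\ell}p_i\,y(a_i(x-b_i)),\qquad
p_i>0,\quad\sum_{i=1}^{\ell}p_i=1,
\end{equation}
while exponentially distributed shifts lead to balanced versions of the
pantograph equation of Ockendon \& Tayler \cite{OT}. Many more examples are
collected in \cite[\S1.2]{BDM}.

The role of $K$ was discovered by Derfel \cite{Der}. Under moment
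conditions, bounded continuous solutions are constant if $K<0$, whereas
non-constant ones exist in non-degenerate cases with $K>0$ and $\alpha>0$
(see also \cite{BDM2}). The \emph{critical case} $K=0$ was first treated
for pantograph equations without shifts, by Bogachev, Derfel, Molchanov \&
Ockendon \cite{BDMO}. The general theorem for uniformly continuous solutions
is due to Bogachev, Derfel \& Molchanov \cite{BDM}. Theirs is the closest
work to this note, and we know of no simpler proof in the literature.

\subsection{Main results}

Our purpose is to give a new proof of the main theorem of
\cite{BDM} (Theorem~1.2 there), in its stronger form
\cite[Theorem~3.1]{BDM}.

\begin{theorem}\label{th:main}
Let\/ $\PP(|\alpha|\ne1)>0$ and $K\le0$. Then every bounded uniformly
continuous solution of the AE \eqref{eq:AE} is constant.
\end{theorem}

\begin{remark}
The shift $\beta$ is arbitrary and may depend on $\alpha$, and $\alpha$ may
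be negative or zero. Neither hypothesis on $\alpha$ can be omitted: consider
$y(x)=y(x-1)$, and $y(x)=\frac12y(2x)+\frac12y(2x-1)$, which is solved by the
uniform distribution function on $[0,1]$.
\end{remark}

In \cite{BDM} there are also two Liouville theorems for the critical case
that do not presuppose uniform continuity. For completeness we recover
both. The first concerns the pantograph equation
\begin{equation}\label{eq:pant}
\prod_{j=1}^{r}\Bigl(1+\frac1{\kappa_j}\frac{\rd}{\rd x}\Bigr)y(x)
=\EE\{y(\alpha(x-\gamma))\},\qquad x\in\RR,
\end{equation}
where $r\ge1$, $\kappa_1,\dots,\kappa_r\in\RR\setminus\{0\}$, and $\gamma$ is
any random variable. The case $r=\kappa_1=1$, $K=0$ is
\cite[Theorem~1.3]{BDM}.

\begin{theorem}\label{th:pant}
Let\/ $\PP(|\alpha|\ne1)>0$ and $K\le0$. Then every bounded solution
$y\in C^r(\RR)$ of \eqref{eq:pant} is constant.
\end{theorem}

The second \cite[\S3.4]{BDM} concerns equation \eqref{eq:finite} when all
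$a_i$ are integer powers of one number $q>1$. It is contained in the
following statement, which needs no arithmetic assumption.

\begin{theorem}\label{th:bdd}
Let\/ $\PP(|\alpha|\ne1)>0$ and $K\le0$, and suppose that $\ln|\alpha|$ and
$\beta$ are bounded. Then every bounded continuous solution of the AE
\eqref{eq:AE} is constant.
\end{theorem}

\subsection{The method: an inequality for the modulus of continuity}

The proof of Theorem~\ref{th:main} in \cite{BDM} runs the Markov chain
$X_n=\alpha_n(X_{n-1}-\beta_n)$, with independent copies
$(\alpha_n,\beta_n)$ of $(\alpha,\beta)$, until the product
$|\alpha_1\cdots\alpha_n|$ becomes small. It rests on two results. One is
Doob's optional stopping theorem, which transfers the equation to that
random time. The other, which makes the time finite when $K=0$, is the
theorem that a non-degenerate random walk with zero mean is almost surely
(a.s.)\ unbounded below \cite[\S XII.2]{Feller}.

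We use neither result, and no random process appears in our proof. On a
logarithmic scale, the modulus of continuity of a solution is a bounded
monotone function $f$ with $f(t)\le\EE\{f(t+\ln|\alpha|)\}$. It follows
that the mean square of the increment of $f$ is at most the mean increment
of $f^2$. The integral of the latter over $\RR$ telescopes to a
non-negative multiple of $K$, so the increments of $f$ must vanish.

The individual ingredients are classical. That $\beta$ cancels when two
arguments are compared is also the starting point in \cite{BDM}. The
telescoping identity is Frullani's integral in additive form. Multiplying a
subsolution by itself and integrating is the device behind Caccioppoli's
inequality, and the same expansion of a square is familiar from
second-moment proofs of the Choquet--Deny theorem. What we contribute is
their application to the modulus of continuity.

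\subsubsection*{Layout.}
The complete proof of Theorem~\ref{th:main} is in \S\ref{sec:main}.
Theorems \ref{th:pant} and \ref{th:bdd}, on which it does not depend, are
proved in \S\ref{sec:pant} and \S\ref{sec:bdd}, respectively.

\section{Liouville theorem for uniformly continuous solutions}
\label{sec:main}

\begin{proof}[Proof of Theorem \ref{th:main}]
Put $\xi:=\ln|\alpha|$; if $K=-\infty$, take instead
$\xi:=\max\{\ln|\alpha|,-N\}$ with $N$ so large that $\EE\{\xi\}<0$. In
both cases $\xi$ is integrable, $|\alpha|\le\re^{\xi}$, $\EE\{\xi\}\le0$ and
$\PP(\xi\ne0)>0$. Define
\[
f(t):=\sup\bigl\{|y(u)-y(v)|\colon |u-v|\le\re^{t}\bigr\},\qquad t\in\RR.
\]
This function is non-decreasing, $f(-\infty)=0$ by uniform continuity, and
$f(+\infty)=M:=\sup y-\inf y<\infty$. We have to show that $M=0$.

If $|u-v|\le\re^t$, then $\alpha(u-\beta)$ and $\alpha(v-\beta)$ differ by at
most $\re^{t+\xi}$, so \eqref{eq:AE} gives
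$|y(u)-y(v)|\le\EE\{f(t+\xi)\}$. Hence
\begin{equation}\label{eq:sub}
0\le f(t)\le\EE\{f(t+\xi)\}.
\end{equation}
Expanding the square and using \eqref{eq:sub} in the cross term, we get
\begin{equation}\label{eq:square}
\EE\bigl\{[f(t+\xi)-f(t)]^2\bigr\}\le\EE\bigl\{f(t+\xi)^2-f(t)^2\bigr\}.
\end{equation}
On the other hand, for every $s\in\RR$,
\begin{equation}\label{eq:Frullani}
\int_{\RR}\bigl[f(t+s)^2-f(t)^2\bigr]\,\rd t
=\lim_{T\to\infty}\Bigl(\int_{T}^{T+s}-\int_{-T}^{-T+s}\Bigr)f(t)^2\,\rd t
=M^2s.
\end{equation}
The integrand on the left does not change sign, so its absolute value has
integral $M^2|s|$. Since $\EE\{|\xi|\}<\infty$, Fubini's theorem applies when
\eqref{eq:square} is integrated over $t$, and yields
\[
\EE\Bigl\{\int_{\RR}[f(t+\xi)-f(t)]^2\,\rd t\Bigr\}\le M^2\,\EE\{\xi\}\le0.
\]
Thus the inner integral vanishes a.s. As $\PP(\xi\ne0)>0$, there is
$s\ne0$ such that $f(t+s)=f(t)$ for almost all $t$. For this $s$,
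identity \eqref{eq:Frullani} reads $0=M^2s$. Therefore $M=0$.
\end{proof}

\begin{remark}
The random walk theorem used in \cite{BDM} is a by-product of this
calculation. From \eqref{eq:sub} onwards we needed only that $f$ is
bounded and non-decreasing, with $f(-\infty)=0$. If $(S_n)$ is a random walk
with $S_0=0$ and steps distributed as $\xi$, then
$f(t):=\PP(t+S_n\ge0\text{ for all }n\ge0)$ has these properties, and it
satisfies \eqref{eq:sub} by conditioning on the first step. Hence
$f\equiv0$, that is, $\inf_nS_n=-\infty$ a.s.
\end{remark}

\section{Two cases where uniform continuity need not be assumed}

\subsection{Pantograph equation}\label{sec:pant}

The passage from \eqref{eq:pant} to the AE by means of exponential shifts is
taken from \cite{Der} and \cite[\S3.3]{BDM}. We repeat it briefly, noting
that it also gives a Lipschitz bound.

\begin{proof}[Proof of Theorem \ref{th:pant}]
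Let $\eta_1,\dots,\eta_r$ be unit exponential random variables, independent
of one another and of $(\alpha,\gamma)$. Define bounded continuous functions
\[
z_0(x):=\EE\{y(\alpha(x-\gamma))\},\qquad
z_j(x):=\EE\{z_{j-1}(x-\eta_j/\kappa_j)\}\quad(j=1,\dots,r).
\]
Explicitly, $z_j(x)=|\kappa_j|\int z_{j-1}(u)\,\re^{\kappa_j(u-x)}\,\rd u$,
where the integral is over $u<x$ if $\kappa_j>0$ and over $u>x$ if
$\kappa_j<0$. Differentiation gives $z_j+z_j'/\kappa_j=z_{j-1}$. In
particular $z_r'$ is bounded, and the differential operator in
\eqref{eq:pant} maps $z_r$ to $z_0$.

This operator therefore annihilates $y-z_r$, which is consequently a linear
combination of functions $x^k\re^{-\kappa_jx}$. The $\kappa_j$ being real
and non-zero, such a combination is bounded on $\RR$ only if it vanishes.
So $y=z_r$. This means that $y$ is Lipschitz and solves \eqref{eq:AE} with
$\beta=\gamma+\sum_{j}\eta_j/\kappa_j$, and Theorem~\ref{th:main} applies.
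\end{proof}

\subsection{Equations with bounded coefficients}\label{sec:bdd}

Here we use the maximum principle with the barrier $\ln\ln|x|$. This is the
logarithmic test function of Lamperti \cite{Lamperti}, written in the
variable $\ln|x|$. It reflects the recurrence of the critical chain $(X_n)$,
which is known under much weaker assumptions (see Babillot, Bougerol \&
\'Elie \cite{BBE} and Alsmeyer \& Iksanov \cite{AI}), and we claim no
priority for the statement of Theorem~\ref{th:bdd}. Solutions of the AE
that attain a global extremum, as in the last step below, have been studied
by Sudzik \cite{Sudzik}.\footnote{This paper is cited from memory; no result
from it is used.}

\begin{proof}[Proof of Theorem \ref{th:bdd}]
Put $\xi:=\ln|\alpha|$ and $V(x):=\ln\ln\max\{|x|,\re\}\ge0$. As
$u:=\ln|x|\to\infty$, we have $\ln|\alpha(x-\beta)|=u+\xi+O(\re^{-u})$
uniformly in $(\alpha,\beta)$, and Taylor's formula gives
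\[
\EE\{V(\alpha(x-\beta))\}-V(x)
=\frac{K}{u}-\frac{\EE\{\xi^2\}}{2u^2}+O(u^{-3}).
\]
Since $K\le0$ and $\EE\{\xi^2\}>0$, there is $R$ such that this difference is
negative for $|x|>R$.

For $\varepsilon>0$, the continuous function $w:=y-\varepsilon V$ tends to
$-\infty$ as $|x|\to\infty$, so it has a global maximum. The maximum is not
attained at any $|x|>R$, because there $w(x)<\EE\{w(\alpha(x-\beta))\}$.
Hence $y-\varepsilon V\le\max_{[-R,R]}y$ on $\RR$. Letting
$\varepsilon\to0$, we see that $y$ attains its supremum.

The hypotheses imply $\PP(|\alpha|<1)>0$, so the support of $\mu$ contains a
point $(a,b)$ with $|a|<1$. If $y(x)=\sup y$, then \eqref{eq:AE} forces
$y(\alpha(x-\beta))=\sup y$ a.s., and so $y(a(x-b))=\sup y$ by continuity.
Thus the non-empty closed set $\{y=\sup y\}$ is mapped into itself by the
contraction $x\mapsto a(x-b)$, and therefore contains its fixed point $c$.
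The same argument for $-y$ gives $y(c)=\inf y$. Hence $\sup y=\inf y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AI}
G.~Alsmeyer and A.~Iksanov, Recurrence and transience of random difference
equations in the critical case, arXiv:2105.04994.

\bibitem{BBE}
M.~Babillot, P.~Bougerol and L.~\'Elie, The random difference equation
$X_n=A_nX_{n-1}+B_n$ in the critical case, \emph{Ann. Probab.}
\textbf{25} (1997), 478--493.

\bibitem{BDM}
L.\,V.~Bogachev, G.~Derfel and S.\,A.~Molchanov, On bounded continuous
solutions of the archetypal equation with rescaling,
\emph{Proc. R. Soc. A} \textbf{471} (2015), 20150351; arXiv:1409.5648.
(Numbering refers to the arXiv text.)

\bibitem{BDM2}
L.\,V.~Bogachev, G.~Derfel and S.\,A.~Molchanov, Analysis of the archetypal
functional equation in the non-critical case, arXiv:1409.6126.

\bibitem{BDMO}
L.~Bogachev, G.~Derfel, S.~Molchanov and J.~Ockendon, On bounded solutions
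of the balanced generalized pantograph equation, in \emph{Topics in
Stochastic Analysis and Nonparametric Estimation}, IMA Vol. Math. Appl.
\textbf{145}, Springer, New York, 2008, pp.~29--49.

\bibitem{CD}
G.~Choquet and J.~Deny, Sur l'\'equation de convolution $\mu=\mu*\sigma$,
\emph{C. R. Acad. Sci. Paris} \textbf{250} (1960), 799--801.

\bibitem{Der}
G.\,A.~Derfel, Probabilistic method for a class of functional-differential
equations, \emph{Ukrainian Math. J.} \textbf{41} (1989), 1137--1141.

\bibitem{Feller}
W.~Feller, \emph{An Introduction to Probability Theory and Its
Applications}, Vol.~II, 2nd ed., Wiley, New York, 1971.

\bibitem{Lamperti}
J.~Lamperti, Criteria for the recurrence or transience of stochastic
process.~I, \emph{J. Math. Anal. Appl.} \textbf{1} (1960), 314--330.

\bibitem{OT}
J.\,R.~Ockendon and A.\,B.~Tayler, The dynamics of a current collection
system for an electric locomotive, \emph{Proc. R. Soc. Lond. A}
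\textbf{322} (1971), 447--468.

\bibitem{Sudzik}
M.~Sudzik, The archetypal equation and its solutions attaining the global
extremum, \emph{Aequationes Math.}

\end{thebibliography}

\end{document}
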